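\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Sign}{\mathsf{Sign}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\pk}{\mathit{pk}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\past}{\mathit{past}}
\newcommand{\dom}{\mathrm{dom}}

\title{A cubic lower bound on the length of stateless hash-based signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how short a stateless signature can be when its security rests on a random oracle alone. The known constructions, from Goldreich's 1986 scheme to the SLH-DSA standard, stack one-time signatures along a path in a tree. For $\lambda$ bits of security and exponentially many messages, their length is nearly cubic in $\lambda$. We show that this is necessary for every scheme that does not depend on hiding \emph{when} the signer makes its oracle queries.

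\medskip
{\bf Lower bound:} Suppose that the algorithms of a scheme make $q$ queries, and that it has $\lambda$ bits of security after $N$ signatures, where $q^7\le N\le 2^\lambda$. We allow the forger to learn, for each point that it queries, whether and when the signer first queried it. Then signatures have length $\Omega(\lambda^2\log N/\log^2 q)$. The three algorithms may be adaptive and otherwise arbitrary, the public key may be long, and the proof uses no computational assumption.

\medskip
{\bf Upper bound:} Time stamps do not help against the standard tree construction. For polynomial $q$ and exponential $N$, the optimal length in this model is therefore $\Theta(\lambda^3/\log^2\lambda)$.

\medskip
We do not know whether the lower bound also holds for schemes that time stamps would break.
\end{abstract}

\section{Introduction}\label{sec:intro}

Signatures built from hash functions go back to Lamport \cite{Lam79} and Merkle \cite{Mer89}, and they are now the most conservative option for post-quantum authentication. Their drawback is size. The smallest parameter set of SLH-DSA \cite{NIST24}, the standardized form of SPHINCS$^+$ \cite{BHK+19}, has signatures of 7856 bytes, where an elliptic curve signature has 64.

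The reason is easy to describe. With polynomially many hash calls, a Winternitz one-time signature consists of about $\lambda/\log\lambda$ strings of $\lambda$ bits. A signer who keeps no state cannot remember which one-time keys have been used. Goldreich \cite{Gol86} solved this by placing the keys in a huge virtual tree in which every key certifies its children, and SPHINCS \cite{BHH+15} follows the same plan. The tree can have only polynomial arity, so $N$ messages require depth about $\log N/\log\lambda$, and a signature contains a one-time signature for every level. The total is about
\[
\frac{\lambda^2\log N}{\log^2\lambda}\quad\text{bits.}
\]
The dependence on $N$ matters enough in practice that parameter sets for a reduced number of signatures are being standardized separately \cite{NIST26}.

This paper asks whether the product of these two costs is inherent. A different design might share secrets among the levels, fold the levels into one another, or have no levels at all. With trapdoor permutations, for instance, a chain of signatures can be folded into one \cite{LMRS04}. We work in the random oracle model, where the forger has unlimited computing power and is charged only for queries. This is the usual setting for proving limits on black-box uses of hash functions \cite{IR89,BM07}.

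\medskip
\noindent{\bf Discussion.} Our security definition differs from the usual one in a single respect. When the forger queries a point $x$, it receives the hash value and also a \emph{time stamp}, which says whether the signer has queried $x$ and, if so, at what position in its sequence of queries it first did so. The forger must still come up with $x$ by itself. It is told nothing about points that it cannot name.

In tree-based designs this information is useless. The order of the hash calls is determined by the public position of the signature in the tree, and each hash input is either computable from the signatures or contains a long secret. We verify this for the standard construction in Section~\ref{sec:upper}. More generally, ordinary security implies our notion whenever the stamps of the points that a forger can find are publicly computable (Observation~\ref{obs:public}). Still, it is a real restriction. A contrived signer could encode its secret key in the order of its queries, and our theorem says nothing about such a scheme.

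\subsection{Relation to other lower bounds.}

Gennaro, Gertner, Katz and Trevisan \cite{GGKT05} and Barak and Mahmoody \cite{BM07} bound the number of \emph{queries} that a one-time signature scheme must make. In particular, \cite{BM07} shows that $\lambda$ bits of security require $\Omega(\lambda)$ random oracle queries. The results on signature \emph{length} that we know of concern one-time schemes of a prescribed form, such as graphs or trees of hash calls \cite{BM94,ZCY23} or encodings into hash chains \cite{KKW25}. None of these bounds grows with $N$.

The closest result in spirit is that of Haitner, Nukrai and Yogev \cite{HNY22}. Assuming the randomized exponential time hypothesis, they prove a nearly quadratic bound on the length of succinct arguments in the random oracle model. Like ours, their theorem uses a strengthened security notion that the known constructions satisfy. It also requires a non-adaptive verifier. Signatures that prove knowledge of a preimage, such as Picnic \cite{CDG+17}, use the circuit of the one-way function and lie outside the random oracle setting considered here.

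\subsection{Our results.}

\noindent{\bf A lower bound for every number of signatures.} Our main result is the following. Theorem~\ref{thm:main} gives the precise statement.

\begin{theorem}{\bf (Informal statement)}
A stateless scheme that makes $q$ queries and has $\lambda$ bits of security with time stamps, after $N\ge q^7$ signatures on random messages, has signatures of length $\Omega(\lambda^2\min\{\log N,\lambda\}/\log^2q)$.
\end{theorem}

\noindent{\bf A matching upper bound.} The Goldreich tree with Winternitz signatures remains secure in the presence of time stamps (Theorem~\ref{thm:upper}). The two results determine the optimal length up to a constant factor.

\begin{theorem}{\bf (Informal statement)}
Among stateless schemes with $\poly(\lambda)$ queries that have $\lambda$ bits of security with time stamps after $2^{\Omega(\lambda)}$ signatures, the optimal signature length is $\Theta(\lambda^3/\log^2\lambda)$.
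\end{theorem}

Several ingredients of the proof are known. Learning the likely queries and then resampling the signer is the method of \cite{IR89,BM07}. The principle that a short string can single out only a few unpredictable queries also underlies \cite{HNY22}. We use the halving algorithm \cite{Lit88} and Occam's razor \cite{BEHW87}. De, Diakonikolas and Servedio \cite{DDS12} likewise use an online learner to enclose an unknown set in a small known one, in order to generate new solutions from random ones. The new ingredients are a guessing game that charges all levels of key reuse to the same signature, and the use of compression across many signatures to attack a single level.

\medskip
\noindent{\bf Structure of this paper.} Section~\ref{sec:prelims} contains definitions and a generalization bound. Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:conc} lists open questions.

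\section{Preliminaries and Useful Tools}\label{sec:prelims}

\subsection{Notation and definitions.}

Logarithms are to base 2. We write $\Ent$ for Shannon entropy and $I$ for mutual information.

\begin{definition}
A \emph{$q$-bounded scheme} with $k$-bit messages and $s$-bit signatures is a triple of algorithms with access to a uniformly random function $H$ from strings of length at most $q$ to $\{0,1\}^\ell$, where $k,\ell\le q$. The algorithm $\Gen$ outputs $(\pk,\sk)$, the algorithm $\Sign(\sk,\alpha)$ outputs $\sigma\in\{0,1\}^s$, and the deterministic algorithm $\Ver(\pk,\alpha,\sigma)$ accepts or rejects. Each of $\Gen$ and $\Sign$ tosses at most $q$ coins. On all inputs, $\Gen$ makes at most $q$ queries, and $\Sign$ and $\Ver$ together make at most $q$ queries. The signature of a uniformly random message is accepted with probability at least $0.99$.
\end{definition}

\emph{Session $0$} is an execution of $\Gen$. Each of the \emph{sessions} $1,2,\dots$ draws a uniform message, signs it, and verifies the result. \emph{Slot} $(i,j)$ is the position of the $j$-th query of session $i$. The \emph{time stamp} $\tau(x)$ is the slot in which $x$ is first queried, or $\bot$ if there is none.

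\begin{definition}\label{def:secure}
A scheme is \emph{$(\lambda,N)$-secure with time stamps} if the following holds for every $n\le N$. Run sessions $0,\dots,n$, and give a forger $\pk$ and the $n$ signed messages. The forger makes at most $2^\lambda$ queries, and query $x$ returns $(H(x),\tau(x))$. Then it outputs an accepted signature on a new message with probability at most $2^{-\lambda}$. \emph{Ordinary} $(\lambda,N)$-security is the same notion with only $H(x)$ returned.
\end{definition}

Using random messages in place of chosen ones makes the lower bound stronger.

\begin{obs}\label{obs:public}
Suppose that from $\pk$ and the signed messages one can compute, with $2^\lambda$ queries to $H$, a function $\tau'$ with the following property: any algorithm that makes $2^\lambda$ further queries to $H$ asks a point with $\tau'(x)\ne\tau(x)$ with probability at most $2^{-\lambda-1}$. Then ordinary $(\lambda+1,N)$-security implies $(\lambda,N)$-security with time stamps.
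\end{obs}
\begin{proof}
Run the forger with $\tau'$ in place of $\tau$. Its success probability drops by at most $2^{-\lambda-1}$.
\end{proof}

Let $W_n$ be the full record of sessions $0,\dots,n$, consisting of coins, messages, queries and answers. The queries are determined by the other three, so for $n\ge1$ and $q\ge2$,
\begin{equation}\label{eq:entW}
\Ent(W_n)\le(n+1)(2q+q^2)\le4nq^2 .
\end{equation}
Let $Q_n$ be the set of points queried in $W_n$. Define $O_n(x)=(\tau(x),H(x))$ for $x\in Q_n$, and $O_n(x)=\bot$ otherwise. The oracle $O_n$ is determined by $W_n$, and a forger who has seen at least $n$ signatures can evaluate it.

A \emph{run} $\rho$ is the record of one signing session, and $T(\rho)$ is the list of queries made by $\Ver$ in it. We write $T_i$ for this list in session $i$. Let $W$ be a value of $W_n$ and let $\Lambda$ be a set of query--answer pairs consistent with it. Then $\pi_{W,\Lambda}$ denotes the distribution of a run that uses the keys in $W$ and an oracle that agrees with $W$ and $\Lambda$ and is uniform elsewhere. We write $\pi_W$ if $\Lambda$ is empty.

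We use statelessness through the following fact: given $W_0$ and $H$, the signing sessions are independent and identically distributed. In particular, given $W_n$, the later sessions are exchangeable and each has distribution $\pi_{W_n}$.

\subsection{Occam's razor for signing sessions.}

Fix integers $b,m\ge1$, and call sessions $b+1,\dots,b+m$ the \emph{members}. A member is \emph{isolated} if none of its queries outside $Q_b$ was made by an earlier member.

\begin{lemma}\label{lem:isolated}
Each member is isolated with probability at least $1-mq/b$.
\end{lemma}
\begin{proof}
Fix $W_0$ and $H$, and let $p_x$ be the probability that a signing session queries $x$. Then $\sum_xp_x\le q$. Two given members share a query outside $Q_b$ with probability at most $\sum_xp_x^2(1-p_x)^b\le\sum_xp_x/b\le q/b$.
\end{proof}

Now fix a value $W$ of $W_b$. A \emph{selector} is a deterministic procedure, which may depend on $W$, that queries $H$ adaptively, obtains a set $\Lambda$ of query--answer pairs, and outputs a set $\mathcal E$ of runs. We say that it is \emph{$\eta$-misleading} if $\pi_{W,\Lambda}(\mathcal E)\le\eta$ although at least $m/4$ members are isolated and belong to $\mathcal E$.

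\begin{proposition}\label{prop:occam}
Given $W_b=W$, a fixed selector is $\eta$-misleading with probability at most $2^m\eta^{m/4}$.
\end{proposition}
\begin{proof}
Sample $H$ lazily, running the selector first and then the members in order. Condition on everything before some member. A run that avoids the earlier members' queries outside $Q_b$ has exactly the probability that $\pi_{W,\Lambda}$ gives it. So this member is isolated and in $\mathcal E$ with conditional probability at most $\pi_{W,\Lambda}(\mathcal E)$. Take a union bound over the sets of $\lceil m/4\rceil$ members.
\end{proof}

\section{A general attack on short signatures}\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds. Let $q\ge2$, $k\ge\lambda\ge C\log q$ and $N\ge q^7$. If a $q$-bounded scheme with $k$-bit messages and $s$-bit signatures is $(\lambda,N)$-secure with time stamps, then
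\[
s\ \ge\ c\cdot\frac{\lambda^2\,\min\{\log N,\lambda\}}{\log^2q}.
\]
\end{theorem}

Put $\mu=\lfloor\lambda/20\rfloor$. Since $C\log q\le\lambda\le k\le q$, a large enough $C$ ensures that $q\ge2^{11}$ and $\mu\ge10^6\log q$. We may replace $N$ by $\min\{N,2^\mu\}$, so we assume $q^7\le N\le2^\mu$. Throughout this section,
\[
\eps=2^{-5\mu},\qquad R=q^2+Nq\le2^{2\mu},\qquad D=R/\eps\le2^{7\mu}.
\]

\subsection{Intuition and outline.}

Pick a time $b$, and call the points of $Q_b$ \emph{old}. The forger will learn a set $K$ of points, sample a record $W'$ of sessions $0,\dots,b$ that is consistent with what it knows, and continue $W'$ for one more session using the real oracle. The resulting signature is valid if every old point that the verifier queries lies in $K$. In a tree scheme, this amounts to inventing a new subtree below a one-time key at the level where keys are just starting to be reused. The attack succeeds if that key's signature on the new subtree uses only secrets that have already been opened. If a one-time signature opens $t$ secrets, this has probability $q^{-O(t)}$.

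A general scheme has no visible levels or secrets, and we must overcome two difficulties.

The first is to show that secrets at different levels take up different parts of the signature. Counting unpredictable queries in the verifier's order does not show this, since the verifier may derive old secrets from new ones. We count them in the order in which the \emph{signer} creates them. Section~\ref{sec:game} shows that about $s/\mu$ hints suffice to find all the verifier's queries in that order. Section~\ref{sec:window} divides time into about $\log N/\log q$ windows and finds one that receives only its share of the hints.

The second is that a few hints can still be expensive to guess, because each is one of about $bq$ old points. Section~\ref{sec:cover} treats $m\approx b/q$ signatures together. An \emph{unordered} set of $m$ old points costs only $O(\log q)$ bits per point. We build from a few such sets a single set $K$ that covers most of the $m$ signatures. By Occam's razor, $K$ then also covers a freshly sampled run with noticeable probability. Section~\ref{sec:forge} turns this into a forgery.

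\subsection{Finding the verifier's queries with few hints.}\label{sec:game}

We define a guessing game with $R$ \emph{steps}, each of which is associated with a slot. The first $q^2$ steps make $q$ passes through the slots of session $0$. The remaining steps go once through the slots of sessions $1,\dots,N$ in order. The \emph{target} $x_r$ of step $r$ is the point whose time stamp is that step's slot, or $\bot$ if there is none.

Let $\Theta\subseteq[R]$ be a fixed set of \emph{hint steps}. We define states $S_0,S_1,\dots,S_R$ and guess sets $G(\cdot)$ by induction. Let $S_0=\pk$. For a possible value $S$ of $S_{r-1}$, let
\[
G(S)=\{x\ne\bot:\ \Pr[x_r=x\mid S_{r-1}=S]\ge\eps\}.
\]
Step $r$ \emph{reveals} its target if $x_r\ne\bot$ and either $r\in\Theta$ or $x_r\in G(S_{r-1})$. The state $S_r$ consists of $S_{r-1}$, a bit saying whether $r\in\Theta$, and the pair $(x_r,H(x_r))$ if the target was revealed.

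The joint distribution of $S_{r-1}$ and $x_r$ depends on $\Theta$ only through $\Theta\cap[r-1]$, which is written in the state. So $G$ is a single function, the same for all $\Theta$. We put $G(S)=\emptyset$ for impossible states. Always $|G(S)|\le1/\eps$.

Given a list $T$ of at most $q$ points, we choose hint steps greedily. In a step of session $0$, call the target \emph{wanted} if it is the first point of $T$ that lies in $Q_0$ and has not been revealed. In a later step, call it wanted if it lies in $T$. Let $\Theta(T)$ consist of the steps whose target is wanted and is not in the current guess set. Each pass through session $0$ reveals a new point of $T\cap Q_0$ as long as one remains. Hence all of $T\cap Q_n$ has been revealed when the steps of session $n$ are over.

The \emph{hints} of $T$ are the pairs $(r,x_r)$ with $r\in\Theta(T)$. Let $Y_n(T)$ be the list of those that belong to sessions $0,\dots,n$. It is determined by $W_n$ and $T$, and also by $W_n$ and $\Theta(T)$. Given $\pk$ and $T$, it can be computed with $D+q$ queries to $O_n$.

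For any list $Y$ with at most one hint per step, let $\Dec_n(Y)$ be the procedure that replays the game through session $n$ using the oracle $O_n$. At a step for which $Y$ has a hint, it queries that point. At any other step, it queries the whole guess set. It recognizes the target by its time stamp and updates the state. Thus:
\begin{equation}\label{eq:dec}
\Dec_n(Y)\text{ makes at most $D$ queries, and }\Dec_n(Y_n(T))\text{ queries every point of }T\cap Q_n .
\end{equation}

Let $T_*=T_{N+1}$ and $\Theta_*=\Theta(T_*)$. Session $N+1$ is used only in the analysis.

\begin{lemma}\label{lem:hints}
$\E|\Theta_*|\le u$, where $u:=s/\mu+3$.
\end{lemma}
\begin{proof}
We show that every fixed $\Theta\subseteq[R]$ satisfies
\begin{equation}\label{eq:theta}
\Pr[\Theta_*=\Theta]\le2^s(q\eps)^{|\Theta|}.
\end{equation}

Play the game with this $\Theta$ while the sessions run, and generate $H$ from two independent random functions $J$ and $J'$. A repeated query gets its earlier answer. A new query is answered as follows.
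\begin{itemize}
\item In session $0$, use $J'$.
\item In sessions $1,\dots,N$, use $J$ if the corresponding step reveals the query, and $J'$ otherwise.
\item In session $N+1$, use $J$.
\end{itemize}
The choice between $J$ and $J'$ is made before either is evaluated at the point. So the sessions have the correct distribution.

Let $\alpha_*$ be the message of session $N+1$, drawn in advance. We claim that \emph{given $S_{r-1}$, the target $x_r$ is independent of $(J,\alpha_*)$}. For steps of session $0$ this is clear, since $J$ has not been used. For a later step, consider a history of the sessions up to the slot of step $r$ that produces a given state $S$. Its probability given $(J,\alpha_*)$ is a product of two factors. One accounts for its coins, its messages and its answers from $J'$, and does not depend on $(J,\alpha_*)$. The other is the indicator that $J$ agrees with the pairs revealed after session $0$, and depends on the history only through $S$. This proves the claim.

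Let $J_r$ be $J$ overwritten with those pairs in $S_{r-1}$ that come from session $0$. For $\sigma\in\{0,1\}^s$, let $A_r(\sigma)$ be the set of queries made by $\Ver^{J_r}(\pk,\alpha_*,\sigma)$. It has at most $q$ points and is determined by $(J,\alpha_*,S_{r-1})$. By the claim and the definition of $G$,
\[
\Pr\big[x_r\in A_r(\sigma)\setminus G(S_{r-1})\ \big|\ J,\alpha_*,S_{r-1}\big]\le q\eps .
\]
For $r\in\Theta$ this event is determined by $(J,\alpha_*,S_r)$. So for fixed $\sigma$ it occurs at all $r\in\Theta$ with probability at most $(q\eps)^{|\Theta|}$.

Suppose now that $\Theta_*=\Theta$, and let $\sigma_*$ be the signature in session $N+1$. Every point of $T_*\setminus Q_0$ was answered by $J$. Let $r\in\Theta$. If $r$ comes after session $0$, then $J_r$ agrees with $H$ on all of $T_*$. If $r$ belongs to session $0$, then $J_r$ agrees with $H$ on the points of $T_*$ that precede $x_r$. In both cases $x_r\in A_r(\sigma_*)$, and $x_r\notin G(S_{r-1})$ by the choice of hints. A union bound over $\sigma$ gives \eqref{eq:theta}.

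Since $Rq\eps\le2^{-2\mu}$, we get $\Pr[|\Theta_*|\ge v]\le2^{s+1-2\mu v}$. Summing the minimum of this bound and $1$ over $v\ge1$ proves the lemma.
\end{proof}

\subsection{Choosing a window.}\label{sec:window}

Let $n_j=q^{3j}$, and let $L$ be the largest integer with $2n_L\le N$. Since $N\ge q^7$, we have $L\ge\log N/(6\log q)$. Put
\[
\kappa=\lceil5u/L\rceil,\qquad t_0=100\kappa,\qquad t=5t_0,\qquad\eta=q^{-20t}.
\]
The next lemma finds a window that contains few hints, and in which the earlier hints follow a distribution that the forger approximately knows.

\begin{lemma}\label{lem:window}
There are $a=n_{j-1}$ and $b=n_j$ with $j\in[L]$, and an index $i_0\in(a,b]$, with the following properties. Let $Z_*=Y_a(T_*)$, and let $\past$ consist of $\pk$ and the lists $Y_a(T_i)$ for $a<i<i_0$.
\begin{enumerate}
\item[(a)] The expected number of hints of $T_*$ in sessions $a+1,\dots,b$ is at most $\kappa$.
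\item[(b)] $I(Z_*;W_b\mid\past)\le\kappa\mu+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_j$ be the expected number of hints of $T_*$ in sessions $n_{j-1}+1,\dots,n_j$, and let $I_j=I(\Theta_*;W_{n_j}\mid W_{n_{j-1}})$. Lemma~\ref{lem:hints} gives $\sum_jh_j\le u$. Writing $\Theta_*$ as a list with an end marker shows that
\[
\sum_jI_j\le\Ent(\Theta_*)\le(u+1)\log(R+1)\le3\mu(u+1).
\]
Thus $\sum_j(h_j+I_j/\mu)\le4u+3\le5u$, and some $j$ has $h_j\le\kappa$ and $I_j\le\kappa\mu$. This fixes $a$ and $b$ and proves (a).

Let $Z_i=Y_a(T_i)$. By the chain rule and \eqref{eq:entW},
\[
\sum_{i=a+1}^{b}I(Z_i;W_a\mid\pk,Z_{a+1},\dots,Z_{i-1})\le\Ent(W_a)\le4aq^2\le b-a .
\]
Choose $i_0$ so that its term is at most $1$. Exchanging sessions $i_0$ and $N+1$ gives $I(Z_*;W_a\mid\past)\le1$. Now $\past$ is a function of $W_b$, and $Z_*$ is a function of $(W_a,\Theta_*)$. Therefore
\[
I(Z_*;W_b\mid\past)=I(Z_*;W_a\mid\past)+I(Z_*;W_b\mid W_a,\past)\le1+I(Z_*;W_b\mid W_a)\le1+I_j .\qedhere
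\]
\end{proof}

Fix these $a,b,i_0$, and write $W=W_b$. Let $\nu$ be the conditional distribution of $Z_*$ given $\past$. It is determined by $W$, and the forger can compute it. For a run $\rho$ write $Z(\rho)=Y_a(T(\rho))$ and $Y(\rho)=Y_b(T(\rho))$. Let $p_W$ be the distribution of $Z(\rho)$ for $\rho\sim\pi_W$. Call $\rho$ \emph{typical} if
\begin{enumerate}
\item[(i)] the verifier accepts;
\item[(ii)] $T(\rho)$ has at most $t_0$ hints in sessions $a+1,\dots,b$; and
\item[(iii)] $p_W(Z(\rho))\le2^{2\mu t_0}\,\nu(Z(\rho))$.
\end{enumerate}
Let $m=\lfloor b/(100q)\rfloor$. Since $b\ge q^3$, we have $m\ge b/(200q)$. Also $b+m\le N$. The members are sessions $b+1,\dots,b+m$, as in Section~\ref{sec:prelims}.

\begin{lemma}\label{lem:good}
With probability at least $0.84$, at least $3m/4$ members are typical and isolated.
\end{lemma}
\begin{proof}
Jointly with $W$, each member has the same distribution as session $N+1$. Condition (i) fails with probability at most $0.01$, and so does (ii), by Markov's inequality. For (iii), let $\xi=\log(p_W(Z_*)/\nu(Z_*))$. Its mean is $I(Z_*;W\mid\past)$. Its negative part has mean at most $1$, because $p\log(\nu/p)\le\nu$ for positive numbers $p$ and $\nu$. So its positive part has mean at most $\kappa\mu+2\le2\kappa\mu$, and $\Pr[\xi>2\mu t_0]\le0.01$. By Lemma~\ref{lem:isolated}, isolation fails with probability at most $0.01$.

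The expected fraction of members that fail one of these four conditions is at most $0.04$. Apply Markov's inequality.
\end{proof}

\subsection{Covering many signatures with short advice.}\label{sec:cover}

An \emph{advice} is a tuple $V=(V_0,V_1,\dots,V_t)$, where $V_0\subseteq Q_b\setminus Q_a$ has at most $mt_0$ points and each of $V_1,\dots,V_t\subseteq Q_b$ has at most $m$ points. We have $e|Q_b|/m\le400eq^2\le q^3$, so $Q_b$ has at most $q^{3m}$ subsets of size at most $m$. Given $W$, the number of advices is therefore at most $q^{3m(t+t_0)}=q^{3.6mt}$. Since
\[
q^{3.6mt}\cdot2^m\eta^{m/4}\le(2/q)^m\le0.01,
\]
Proposition~\ref{prop:occam} yields the following.

\begin{lemma}\label{lem:union}
Suppose that a selector is specified for every $W$ and every advice $V$. With probability at least $0.99$, none of the selectors for the actual $W$ is $\eta$-misleading.
\end{lemma}

The procedure below turns an advice into a set $K$ of points at which $O_b$ has been queried. A \emph{candidate} is a hint list $Y$ that consists of some $Z$ in the support of $\nu$, followed by hints for at most $t_0$ points of $V_0$. The steps of the latter hints are given by their time stamps. The \emph{weight} of this candidate is $w(Y)=\nu(Z)$.

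Let $A_K(Y)$ be the set of points outside $K$ that $\Dec_b(Y)$ queries when queries in $K$ are answered by $O_b$ and all other queries are answered by $\bot$. Computing it takes no new queries.

\begin{framed}
\noindent Procedure {\tt Cover}$(V)$:

\smallskip
\noindent{\bf Input:} $\past$, an advice $V$, and access to $O_b$.

\noindent{\bf Output:} A set $K$, the values of $O_b$ on $K$, and a set $\Omega_t$ of candidates.
\begin{enumerate}
\item Query $O_b$ on $V_0$ and set $K=V_0$. Let $\Omega_0$ be the set of all candidates.
\item For $i=1,\dots,t$:
\begin{enumerate}
\item While some point $x$ has $w(\{Y\in\Omega_{i-1}:x\in A_K(Y)\})>\eps\,w(\Omega_{i-1})$, query $O_b$ at the first such point and add it to $K$.
\item Let $\Omega_i=\{Y\in\Omega_{i-1}:A_K(Y)\cap V_i\ne\emptyset\}$.
\end{enumerate}
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:weight}
For every $W$ and every advice, the set of typical runs $\rho$ with $Y(\rho)\in\Omega_t$ has probability at most $\eta$ under $\pi_W$. If $t\le\mu$, then {\tt Cover} makes at most $2^{15\mu}$ queries.
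\end{lemma}
\begin{proof}
We have $w(\Omega_0)\le(|V_0|+1)^{t_0}\le2^{3\mu t_0}$. When Step 2(a) ends, each point belongs to $A_K(Y)$ for at most an $\eps$ fraction of the weight of $\Omega_{i-1}$. Hence $w(\Omega_i)\le m\eps\,w(\Omega_{i-1})\le2^{-4\mu}w(\Omega_{i-1})$.

By condition (iii), the typical runs with $Y(\rho)=Y$ have total probability at most $2^{2\mu t_0}w(Y)$. So the set in question has probability at most $2^{5\mu t_0-4\mu t}=2^{-3\mu t}\le\eta$.

At any moment at most $D/\eps$ points satisfy the test in Step 2(a), since $|A_K(Y)|\le D$. A query that returns $\bot$ only removes that point from the sets $A_K(Y)$. At most $|Q_b|\le R$ queries return anything else. The total number of queries is thus at most $R+t(R+1)D/\eps\le2^{15\mu}$.
\end{proof}

The forger builds its advice from the members while {\tt Cover} runs. It takes $V_0$ to be the set of hinted points in sessions $a+1,\dots,b$ of all members that satisfy (ii). The \emph{gap} of a member $\rho$ is the first point of $Q_b\setminus K$ that $\Dec_b(Y(\rho))$ queries when run with the true oracle $O_b$, if there is such a point. The forger takes $V_i$ to be the set of the members' gaps at the end of Step 2(a) of round $i$. We call this the \emph{actual advice}. The queries that the forger makes to find the gaps are not added to $K$.

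Let $\mathcal E(W,K)$ be the set of runs $\rho$ in which the verifier accepts and $T(\rho)\cap Q_b\subseteq K$.

\begin{lemma}\label{lem:covered}
With probability at least $0.83$, the set $K$ obtained from the actual advice is such that at least $m/2$ members are isolated and belong to $\mathcal E(W,K)$.
\end{lemma}
\begin{proof}
Let $\rho$ be a typical member outside $\mathcal E(W,K)$. Conditions (ii) and (iii) imply $Y(\rho)\in\Omega_0$. By \eqref{eq:dec}, and because $K$ only grows, $\rho$ has a gap in every round. The true execution of $\Dec_b(Y(\rho))$ agrees with the one that defines $A_K(Y(\rho))$ until the gap is queried. So the gap lies in $A_K(Y(\rho))\cap V_i$, and by induction $Y(\rho)\in\Omega_t$.

For each advice, consider the selector that makes no queries to $H$ and outputs the set of typical runs with $Y(\rho)\in\Omega_t$. It is a valid selector because $\past$ and $O_b$ are determined by $W$. By Lemmas~\ref{lem:union} and~\ref{lem:weight}, with probability at least $0.99$ each of these sets contains fewer than $m/4$ isolated members. Combine this with Lemma~\ref{lem:good}.
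\end{proof}

\subsection{The forger: Proof of Theorem~\ref{thm:main}.}\label{sec:forge}

Let $P=Q_{b+m}$, so that $|P|\le R$. After building the advice, the forger keeps only a short record $X$ and ignores everything else that it has seen, including the signatures. Conditional probabilities below refer to the real experiment, conditioned on the current value of $X$ alone.

\begin{framed}
\noindent Algorithm {\tt Forge}:

\smallskip
\noindent{\bf Input:} $\pk$, the signed messages of sessions $1,\dots,b+m$, and access to $H$ and $\tau$.

\noindent{\bf Output:} A message and a signature.
\begin{enumerate}
\item Verify the signatures to obtain the lists $T_i$. Compute $\past$. For each member $\rho$, compute $Y(\rho)$ and the execution of $\Dec_b(Y(\rho))$.
\item Run {\tt Cover} with the actual advice $V$. Let $X$ consist of $\past$, $V$, $K$ and the values of $O_b$ on $K$.
\item Set $\Lambda=\emptyset$. While some $x\notin\dom\,\Lambda$ has $\Pr[x\in P\mid X]\ge\eps$, query the first such point, add $(x,H(x))$ to $\Lambda$, and append $(x,H(x),O_b(x))$ to $X$. Give up if more than $100R/\eps$ queries are needed.
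\item Sample $W'$ from the distribution of $W$ given $X$.
\item Simulate a signing session with the keys in $W'$. Answer the points queried in $W'$ as $W'$ does, and all other points using $H$. Output the message and the signature.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:success}
{\tt Forge} outputs an accepted signature on a new message with probability at least $0.8\eta-q\eps-N2^{-k}$.
\end{lemma}
\begin{proof}
Each query in Step 3 is a new point of $P$ with conditional probability at least $\eps$. The expected number of these queries is thus at most $R/\eps$, and the forger gives up with probability at most $0.01$.

For each $W$ and each advice $V$, consider the selector that runs {\tt Cover}$(V)$, forms $X$, performs Step 3, and outputs $\mathcal E(W,K)$. It ends Step 3 early if $X$ takes a value of probability zero or the query limit is reached. It obtains everything except the values $H(x)$ from $W$, so it is a valid selector, and its query--answer set is $\Lambda$. By Lemmas~\ref{lem:union} and~\ref{lem:covered}, with probability at least $0.81$ the forger does not give up and
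\begin{equation}\label{eq:large}
\pi_{W,\Lambda}(\mathcal E(W,K))>\eta .
\end{equation}
The record $X$ determines $K$, $\Lambda$ and whether the forger gives up. Also $(W',X)$ has the same distribution as $(W,X)$. So the same statement holds with $W'$ in place of $W$ in \eqref{eq:large}.

Let $H_0$ agree with $H$ outside $P\cup\dom\,\Lambda$ and have fresh uniform values on that set. Then $H_0$ is a uniform function independent of $(W_{b+m},X,W')$. Define the \emph{ideal run} by using the message and coins of Step 5, but answering queries from $W'$ or $\Lambda$ when possible and from $H_0$ otherwise. Given $(W',X)$, it has distribution $\pi_{W',\Lambda}$. Hence with probability at least $0.8\eta$, the forger does not give up and the ideal run lies in $\mathcal E(W',K)$.

The run in Step 5 equals the ideal run unless the latter queries a point of $P\setminus\dom\,\Lambda$. Given $X$, the ideal run is independent of $P$. If the forger did not give up, every point outside $\dom\,\Lambda$ lies in $P$ with conditional probability less than $\eps$. So this exception costs at most $q\eps$.

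Suppose that the run in Step 5 lies in $\mathcal E(W',K)$. Each query of its verifier was either answered by $H$, or was answered by $W'$ and lies in $K$. Since $W'$ is consistent with the values of $O_b$ on $K$, the answer agrees with $H$ in the second case too. Moreover $W'$ contains the real public key. So the real verifier accepts. Finally, the message is uniform and independent of the signed ones, and so repeats one of them with probability at most $N2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $20t\log q\le\mu$. Then $\eta\ge2^{-\mu}$, and by Lemma~\ref{lem:success} the forger succeeds with probability at least
\[
0.8\cdot2^{-\mu}-2^{-4\mu}-2^{-19\mu}>2^{-\lambda}.
\]
It uses $b+m\le N$ signatures. Steps 1, 2, 3 and 5 make at most $2N(D+q)$, $2^{15\mu}$, $100D$ and $q$ queries respectively, for a total of at most $2^{16\mu}\le2^\lambda$. This contradicts security.

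Therefore $\kappa=t/500>\mu/(10^4\log q)\ge100$. It follows that $5u/L\ge\kappa/2$, and so $u\ge L\mu/(10^5\log q)\ge10$. We conclude that
\[
s=\mu(u-3)\ge\frac{\mu u}2\ge\frac{L\mu^2}{2\cdot10^5\log q}=\Omega\!\left(\frac{\lambda^2\log N}{\log^2q}\right).\qedhere
\]
\end{proof}

\section{A matching upper bound}\label{sec:upper}

The construction in this section is the standard one \cite{Gol86,Mer89,BHH+15}. We include it to check that it meets Definition~\ref{def:secure}.

\begin{theorem}\label{thm:upper}
For all large $\lambda$ there is a $\poly(\lambda)$-bounded scheme with $\lambda$-bit messages and signatures of length $O(\lambda^3/\log^2\lambda)$ that is $(\lambda,N)$-secure with time stamps for every $N$.
\end{theorem}

\subsection{The construction.}

We may assume that $\lambda$ is a power of two. Let $\ell=3\lambda$. The Winternitz encoding
\[
\mathrm{enc}:\{0,1\}^\ell\to\{0,\dots,\lambda-1\}^g,\qquad g=O(\lambda/\log\lambda),
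\]
lists the base-$\lambda$ digits $d_i$ of its input, followed by the digits of $\sum_i(\lambda-1-d_i)$. If $M'\ne M$, then $\mathrm{enc}_i(M')<\mathrm{enc}_i(M)$ for some $i$.

Messages are leaves of a $\lambda$-ary tree of depth $d=\lceil\lambda/\log\lambda\rceil$. The secret key is a uniform $z\in\{0,1\}^\ell$. Every query begins with an \emph{address}, written in angle brackets. For each node $v$, each $i\in[g]$ and each $j\in[\lambda-1]$, define
\begin{align*}
y_{v,i,0}&=H(\langle0,v,i\rangle,z),\\
y_{v,i,j}&=H(\langle1,v,i,j\rangle,y_{v,i,j-1}),\\
B_v&=H(\langle2,v\rangle,y_{v,1,\lambda-1},\dots,y_{v,g,\lambda-1}).
\end{align*}
For an internal node $v$, let $M_v$ be the root of a binary Merkle tree over the values $B_{v'}$ of its children, computed with a separate address for each hash call. For a leaf, let $M_v=0^\ell$. The public key is $B_{\mathrm{root}}$.

To sign, compute $B_v$ and $M_v$ from scratch, in a fixed order, for every node $v$ on the path to the message. The signature contains the values $y_{v,i,\mathrm{enc}_i(M_v)}$ for these nodes. For each internal node on the path, it also contains the Merkle authentication path of the next node. The verifier works upward. At each node it completes the hash chains and recomputes $B_v$, and then it recomputes the Merkle root of the parent. It accepts if it arrives at the public key.

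The scheme makes $\poly(\lambda)$ queries. Its signatures have at most $(d+1)(g+\log\lambda)\ell=O(\lambda^3/\log^2\lambda)$ bits.

\subsection{Proof of Theorem~\ref{thm:upper}.}

Each address has exactly one \emph{honest} input and one honest output, given by the formulas above. The honest outputs and $z$ are independent and uniform. Given them, $H$ is uniform on all other inputs. Only honest inputs have time stamps, and their stamps are determined by their addresses and the signed messages.

Call the following values \emph{hidden}:
\begin{itemize}
\item the key $z$;
\item the values $y_{v,i,j}$ with $j<\mathrm{enc}_i(M_v)$, if $v$ is an internal node or a signed leaf;
\item the values $y_{v,i,j}$ with $j<\lambda-1$, if $v$ is an unsigned leaf.
\end{itemize}
Give the forger all the other honest values. These determine its input, and given them the hidden values are independent and uniform. Append the verification of the forgery to the forger's queries. Call a query \emph{lucky} if it is an honest input that contains a hidden value, or if it is not honest and its answer equals the honest output at its address.

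Until a lucky query occurs, the forger can be simulated without the hidden values. An honest input that contains no hidden value has a known output and a known stamp. Any other new query receives a fresh uniform answer and the stamp $\bot$. In this simulation each query is lucky with probability at most $2\cdot2^{-\ell}$. So a lucky query occurs with probability at most $2(2^\lambda+\poly(\lambda))2^{-3\lambda}\le2^{-\lambda}$.

Suppose that a signature on an unsigned message is accepted and no query is lucky. We follow the path down from the root, where the verifier recomputed the honest value $B_{\mathrm{root}}$. Suppose that it recomputed the honest $B_v$, using some string $M'$ in the role of $M_v$. Then all its chain queries at $v$ were honest, so the signature contains $y_{v,i,\mathrm{enc}_i(M')}$ for each $i$. None of these values is hidden, since the verifier would have hashed it.

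If $v$ is internal, this forces $M'=M_v$. The Merkle queries were then honest as well, so the verifier recomputed the honest value for the next node. If $v$ is the unsigned leaf, then $M'=0^\ell$ and $\mathrm{enc}_1(M')=0$, so the signature contains the hidden value $y_{v,1,0}$. This is a contradiction. \qed

\section{Conclusion and future work}\label{sec:conc}

For schemes that tolerate time stamps, the cost of a one-time signature and the cost of statelessness multiply, and the tree construction is optimal up to a constant factor when $N$ is exponential.

The main open question is whether time stamps can be removed from Theorem~\ref{thm:main}. One could try to simulate them from a record of the sessions sampled to be consistent with the forger's view. The difficulty is that the sampled stamps may lead the attack to unopened secrets of the sampled record, on which the real oracle has different values. We have not been able to control these points.

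A second question concerns constants. Ours are far too small to constrain the concrete parameters of SLH-DSA, and a sharp version of the bound would be of practical interest. Finally, our proof uses statelessness to make the sessions exchangeable. Signers with a counter can do much better, and it would be interesting to determine how signature length trades off against the amount of state.

\end{document}
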